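\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\sg{{\mathfrak S}}
\newcommand\cS{{\mathcal S}}
\newcommand\sd{\operatorname{sd}}
\newcommand\lk{\operatorname{lk}}
\newcommand\st{\operatorname{st}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\pH{{}^{\mathfrak p}\mathcal H}

\begin{document}

\title[Equivariant gamma-positivity]{Equivariant gamma-positivity of barycentric subdivisions and wonderful compactifications}
\author{Claude}
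\date{Autonomous unpublished manuscript}

\begin{abstract}
Shareshian and Wachs showed that the toric varieties of the permutohedron and the stellohedron have $\gamma$-positive cohomology as representations of the symmetric group. They noted that this equivariant Gal phenomenon fails for some actions on flag polytopes and asked for further classes in which it holds. We prove that it holds for the barycentric subdivision of every simplicial or simple polytope, under every group of linear symmetries. The $\gamma$-coefficients are realized as cohomology groups. We prove the same for any smooth projective variety with a finite group action, once it is blown up along all members of an invariant arrangement with affine strata. The two formulas of Shareshian and Wachs are obtained by taking the variety to be a projective space. A local version is also proved.
\end{abstract}

\maketitle
\tableofcontents

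\section{Introduction}

In \cite[Section 5]{SW}, Shareshian and Wachs propose a representation theoretic form of Gal's conjecture \cite{Ga} that flag simplicial spheres have $\gamma$-positive $h$-polynomials. Let a finite group $G$ act linearly on a complete simplicial fan $\Sigma$ of dimension $d$, such as the face fan of a simplicial polytope. Let $A^i(\Sigma)$ be the cohomology in degree $2i$ of the toric variety of $\Sigma$\footnote{Section~\ref{prelim} gives a definition that does not require $\Sigma$ to be rational.}, and put
$$h(\Sigma,t):=\sum_{i=0}^d A^i(\Sigma)\,t^i .$$
The coefficients lie in the representation ring of $G$, and their dimensions form the $h$-vector of $\Sigma$. When $\Sigma$ is flag, $(\Sigma,G)$ exhibits the {\em equivariant Gal phenomenon} if
\begin{equation}\label{galeq}
h(\Sigma,t)=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_k\,t^k(1+t)^{d-2k}
\end{equation}
for genuine $G$-modules $\gamma_k$.

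This is a much stronger requirement than $\gamma$-positivity of the dimensions. For example, the regular pentagon has $h$-polynomial $(1+t)^2+t$, but under its rotation group the trivial representation has multiplicity $-1$ in $\gamma_1$. Shareshian and Wachs show that the cross-polytopes fail as well. They establish (\ref{galeq}) for the symmetric group acting on the duals of the permutohedron and the stellohedron, and they ask for other classes of examples. Athanasiadis \cite{At3} added the Coxeter complex of type $B$; see also the survey \cite[Section 5]{At2}. In a different direction, Liao \cite{Lia} proved equivariant $\gamma$-positivity of the Chow rings and augmented Chow rings of matroids. These results concern particular families of spheres or of rings, and their proofs start from an explicit generating function or an explicit permutation basis.

Here we show that one barycentric subdivision removes the obstruction, whatever the group and the simplicial polytope.

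\begin{thm}\label{introA}
Let $P$ be a simplicial or simple polytope with the origin in its interior, and let $G$ be any group of linear symmetries of $P$. Then the barycentric subdivision of the boundary of $P$, with its $G$-action, exhibits the equivariant Gal phenomenon. For an arbitrary polytope $P$, the same is true of the second barycentric subdivision.
\end{thm}

The proof identifies the $\gamma$-coefficients. Let $\cS_m$ be the collection of subsets of $\{2,\dots,m\}$ with no two consecutive elements. For the face fan $\Sigma$ of a simplicial $d$-polytope we obtain
\begin{equation}\label{introformula}
h(\sd\Sigma,t)=\sum_{i=0}^{\lfloor d/2\rfloor}\ \sum_{S\in\cS_{d-2i}}\beta_i(S)\,t^{i+|S|}(1+t)^{d-2i-2|S|}.
\end{equation}
The $G$-module $\beta_i(S)$ is the top cohomology of a rank selection of the face poset, with coefficients in vector spaces whose dimensions are the numbers $g_i$ of the links. For the trivial group, $\gamma$-positivity of barycentric subdivisions follows from nonnegativity of the $\mathbf{cd}$-index \cite{St4,Ka}, as Gal observed; see also \cite{NPT}. The proofs in \cite{St4,Ka} use shellings or generic choices, which cannot in general be made invariant under $G$.

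Formula (\ref{introformula}) reflects a fact about algebraic varieties that has nothing to do with torus actions.

\begin{thm}\label{introB}
Let $X$ be a smooth complex projective variety of dimension $n$ with an arrangement of smooth subvarieties whose open strata are affine\footnote{These terms are defined in Section~\ref{geomsec}.}. Let $\widetilde X$ be obtained by blowing up all members of the arrangement in order of increasing dimension. If a finite group $G$ of automorphisms of $X$ preserves the arrangement, then there are $G$-modules $\Gamma_0,\dots,\Gamma_n$ such that
$$\sum_j H^j(\widetilde X)\,u^j=\sum_{k=0}^n\Gamma_k\,u^k(1+u^2)^{n-k}.$$
\end{thm}

We are not aware of an earlier statement of this theorem even for the trivial group. Both Schur-$\gamma$-positivity formulas of \cite[Section 3]{SW} are cases in which $X$ is a projective space. We also prove a local analog of Theorem~\ref{introA}, of the kind suggested in \cite[Section 6]{SW}.

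The earlier work closest to ours is that of Liao \cite{Lia}, together with the nonequivariant results of Stump \cite{Stu} and of Ferroni, Matherne and Vecchi \cite{FMV}. There the $\gamma$-coefficients are given by rank-selected homology with constant coefficients. This accounts for the terms with $i=0$ in (\ref{introformula}), and we use the same combinatorial identity. The remaining terms come from the primitive cohomology of the strata. The new ingredient is a vanishing theorem for rank-selected cohomology with these coefficients, which we deduce from the hard Lefschetz theorem and the vanishing of cohomology of affine varieties. We do not settle whether one subdivision suffices for polytopes that are neither simplicial nor simple.

Section~\ref{prelim} collects background. The vanishing theorem and a general $\gamma$-expansion are proved in Section~\ref{lefsec}. They are applied to polytopes in Section~\ref{barysec}, where finer subdivisions are also treated, and to varieties in Section~\ref{geomsec}. Section~\ref{localsec} contains the local analog.

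\section{Preliminaries}\label{prelim}

All vector spaces, representations and cohomology groups are over $\R$, and $G$ is a finite group. We write $[m]=\{1,\dots,m\}$ and $[m]_t=1+t+\dots+t^{m-1}$, with $[0]_t=0$. A polynomial with coefficients in the representation ring of $G$ is {\em $G$-$\gamma$-positive} with center $d/2$ if it has an expansion as on the right side of (\ref{galeq}) with genuine $G$-modules $\gamma_k$. This property is preserved by induction and by sums with a common center. It is also preserved by products, under which centers add.

If $G$ permutes the summands of $\bigoplus_{i\in I}W_i$, then the trace of $g\in G$ is the sum of its traces on the $W_i$ with $gi=i$. Sums of modules indexed by a $G$-set are always understood in this way.

A graded poset is {\em Cohen--Macaulay} if its order complex is Cohen--Macaulay over $\R$. We use two standard facts. Upper semimodular lattices, and in particular Boolean lattices, are Cohen--Macaulay \cite{Bj}. If $[x,y]$ is Cohen--Macaulay, then the subposet of $(x,y)$ formed by any $a$ of its ranks has reduced cohomology only in degree $a-1$ \cite{Ba}. The resulting group representations were first studied by Stanley \cite{St2}.

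Let $\Sigma$ be a complete simplicial fan in a $d$-dimensional space $V$, preserved by a linear action of $G$. Choose generators of the rays that are permuted by $G$, and identify each cone $\sigma$ with its set of generators. Thus $\Sigma$ is also a simplicial sphere, and $|\sigma|$ is the dimension of the span $V_\sigma$ of $\sigma$. The face ring $\R[\Sigma]$ is the ring of conewise polynomial functions. It is free over the polynomial ring $\Sym V^*$, and we set
$$A(\Sigma)=\bigoplus_{i=0}^dA^i(\Sigma):=\R[\Sigma]/(V^*).$$
When $\Sigma$ and $G$ are rational, this is the cohomology ring of the toric variety. Freeness gives the character formula
\begin{equation}\label{chareq}
h(\Sigma,t)(g)=\det(1-tg\,|\,V)\sum_{i\ge0}\operatorname{tr}\big(g\,|\,\R[\Sigma]_i\big)\,t^i ;
\end{equation}
see \cite{Ste,Gu}.

The cones containing $\sigma$ project to a complete simplicial fan $\Sigma/\sigma$ in $V/V_\sigma$, whose underlying complex is the link $\lk\sigma$. Let $\st\sigma$ be the closed star. Its face ring is also free over $\Sym V^*$, and there is a natural isomorphism
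$$\R[\st\sigma]/(V^*)\cong A(\Sigma/\sigma).$$

The fan $\Sigma$ is {\em projective} if it carries a strictly convex conewise linear function $\ell$, as the face fan of a polytope does. By averaging we may take $\ell$ to be $G$-invariant. Its image in $A^1(\Sigma/\sigma)$ is again represented by a strictly convex function.

\begin{thm}[Stanley \cite{St1}, McMullen \cite{Mc}]\label{HL}
If $\ell$ is strictly convex, then $\ell^{d-2i}:A^i(\Sigma)\to A^{d-i}(\Sigma)$ is an isomorphism for all $i\le d/2$.
\end{thm}

The barycentric subdivision $\sd\Sigma$ of a complete fan, simplicial or not, has one ray for each nonzero cone, spanned by the sum of the generators of that cone. Its underlying complex is the order complex of the poset of nonzero cones, so it is flag. It is projective when $\Sigma$ is.

\section{$\gamma$-positivity of Lefschetz systems}\label{lefsec}

In this section $Q$ is a finite poset with a minimum element $\hat0$ and a rank function $\rho$, with $\rho(\hat0)=0$. We assume that every closed interval of $Q$ is Cohen--Macaulay and that $G$ acts on $Q$.

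A {\em system} $M$ on $Q$ consists of finite-dimensional vector spaces $M_x$ for $x\in Q$ and functorial maps $M_x\to M_y$ for $x\le y$. It is a {\em $G$-system} if $G$ acts on $\bigoplus_xM_x$, with $gM_x=M_{gx}$, compatibly with these maps.

For $x\in Q$ and a set $T$ of positive integers, let
$$C^p(x,T;M):=\bigoplus_{\substack{x=x_0<x_1<\dots<x_p\\ \rho(x_1),\dots,\rho(x_p)\in T}}M_{x_p}\qquad(p\ge0).$$
This is a cochain complex under
$$(\delta c)(x_1,\dots,x_{p+1})=\sum_{i=1}^{p+1}(-1)^{i-1}c(x_1,\dots,\widehat{x_i},\dots,x_{p+1}),$$
where the last term is mapped from $M_{x_p}$ to $M_{x_{p+1}}$. We denote its cohomology by $H^p(x,T;M)$, and we omit $T$ when all ranks are allowed.

\begin{defn}
A system $M$ has {\em depth at least $m$} if $H^p(x;M)=0$ for all $x\in Q$ and all $p<m-\rho(x)$.
\end{defn}

This is a form of the Cohen--Macaulay condition for sheaves on posets used in \cite{Ba,Ka}.

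\begin{lem}\label{depthlem}
\begin{enumerate}
\item Let $0\to M'\to M\to M''\to0$ be an exact sequence of systems. If $M$ has depth at least $m$ and $M'$ has depth at least $m+1$, then $M''$ has depth at least $m$.
\item If $M_y=0$ whenever $\rho(y)<m$, then $M$ has depth at least $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $C(x;M)$ is an exact functor of $M$, so (1) follows from the long exact sequence. For (2), filter $M$ by rank. This reduces the claim to a system supported at a single element $y$ with $\rho(y)\ge m$. If $x<y$, then $C(x;M)$ is the augmented cochain complex of $(x,y)$ with coefficients in $M_y$, shifted up by two. Its cohomology is therefore concentrated in degree $\rho(y)-\rho(x)$. The same conclusion is clear if $x=y$, and the complex is zero if $x\not\le y$.
\end{proof}

For a $G$-system $M$ and a finite set $S$ of positive integers, define the $G$-modules
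$$\alpha(M,S):=C^{|S|}(\hat0,S;M),\qquad \beta(M,S):=H^{|S|}(\hat0,S;M).$$
So $\alpha(M,S)$ has one summand for each chain with rank set $S$, and $\alpha(M,\emptyset)=M_{\hat0}$. The usual proof of the rank selection theorem extends to systems.

\begin{prop}\label{rankprop}
Let $M$ be a $G$-system of depth at least $m$. If $S\subseteq[m]$, then $H^p(\hat0,S;M)=0$ for $p\ne|S|$. Consequently, for all $T\subseteq[m]$,
\begin{equation}\label{alphabeta}
\alpha(M,T)=\sum_{S\subseteq T}\beta(M,S).
\end{equation}
\end{prop}

\begin{proof}
Choose $N\ge m$ that bounds all ranks in $Q$. Let $e(x,T)$ be the number of $s\in T$ with $\rho(x)<s\le m$. We prove, by downward induction on $T\subseteq[N]$, that
\begin{equation}\label{claim}
H^p(x,T;M)=0\quad\text{for all $x\in Q$ and all $p<e(x,T)$}.
\end{equation}
For $T=[N]$ this is the hypothesis. Assume (\ref{claim}) for $T$, and let $T'=T\setminus\{r\}$, where $r\in T$. Nothing changes for $x$ with $\rho(x)\ge r$, so let $\rho(x)<r$. There is an exact sequence
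$$0\to K\to C(x,T;M)\to C(x,T';M)\to0,$$
in which $K$ consists of the cochains supported on chains that contain an element of rank $r$.

The complex $K$ has one summand for each $y>x$ of rank $r$. Cut each chain through $y$ at $y$. This identifies the summand with the tensor product of $C(y,T;M)$ and the augmented cochain complex of the $T$-rank selection of $(x,y)$, shifted up by two. Let $a$ be the number of $s\in T$ with $\rho(x)<s<r$. The rank selection has reduced cohomology only in degree $a-1$. By the K\"unneth formula and (\ref{claim}) at $y$, the summand has no cohomology in degrees below
$$a+1+e(y,T)\ \ge\ e(x,T')+1 .$$
Hence both outer terms of the exact sequence
$$H^p(x,T;M)\to H^p(x,T';M)\to H^{p+1}(K)$$
vanish for $p<e(x,T')$. This proves (\ref{claim}).

If $S\subseteq[m]$, then $e(\hat0,S)=|S|$ and $C(\hat0,S;M)$ vanishes in degrees above $|S|$. This gives the first assertion. Taking Euler characteristics gives $\beta(M,S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha(M,T)$, and (\ref{alphabeta}) follows by inclusion-exclusion.
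\end{proof}

\begin{defn}\label{lefdef}
A {\em Lefschetz system of dimension $n$} on $Q$ is a sequence of $G$-systems $A^j$, zero for $j<0$, together with $G$-equivariant maps of systems $L:A^j\to A^{j+2}$, such that
\begin{itemize}
\item[(L1)] $L^k:A_x^{n-\rho(x)-k}\to A_x^{n-\rho(x)+k}$ is an isomorphism for all $x\in Q$ and $k\ge0$;
\item[(L2)] $A^j$ has depth at least $n-j$ for all $j$.
\end{itemize}
Its {\em primitive systems} are the quotients $B^j:=A^j/LA^{j-2}$.
\end{defn}

Throughout, $t=u^2$. By (L1), $B^j_x=0$ if $j>n-\rho(x)$, and
\begin{equation}\label{primdec}
A_x(u):=\sum_jA_x^j\,u^j=\sum_{j=0}^{n-\rho(x)}B^j_x\,u^j\,[n-j-\rho(x)+1]_t
\end{equation}
as representations of the stabilizer of $x$. The next result is the key to positivity: passing to primitive systems loses none of the depth guaranteed by (L2).

\begin{prop}\label{primprop}
In a Lefschetz system of dimension $n$, the primitive system $B^j$ has depth at least $n-j$.
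\end{prop}

\begin{proof}
Put $m=n-j$, and let $K$ and $I$ be the kernel and image of $L:A^{j-2}\to A^j$. By (L1), $K_x=0$ if $j-2<n-\rho(x)$, that is, if $\rho(x)<m+2$. So $K$ has depth at least $m+2$ by Lemma~\ref{depthlem}(2). By (L2), $A^{j-2}$ also has depth at least $m+2$. Lemma~\ref{depthlem}(1), applied to $0\to K\to A^{j-2}\to I\to0$, shows that $I$ has depth at least $m+1$. Applied to $0\to I\to A^j\to B^j\to0$, it shows that $B^j$ has depth at least $m$.
\end{proof}

Given a Lefschetz system, define polynomials $\widetilde A_x(u)$, with coefficients in the representation ring of the stabilizer of $x$, by the recurrence
\begin{equation}\label{receq}
\widetilde A_x(u)=A_x(u)+\sum_{y>x}t\,[\rho(y)-\rho(x)-1]_t\,\widetilde A_y(u).
\end{equation}
In each application, (\ref{receq}) will be the formula for the cohomology of an iterated blowup.

\begin{thm}\label{mainth}
For every Lefschetz system of dimension $n$,
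\begin{equation}\label{maineq}
\widetilde A_{\hat0}(u)=\sum_{j=0}^n\ \sum_{S\in\cS_{n-j}}\beta(B^j,S)\,u^{j+2|S|}(1+u^2)^{n-j-2|S|}.
\end{equation}
\end{thm}

\begin{proof}
For $T=\{s_1<\dots<s_p\}\subseteq[m]$, put $s_0=0$ and
$$w_{m,T}(t):=[m-s_p+1]_t\prod_{i=1}^p t\,[s_i-s_{i-1}-1]_t .$$
Iterating (\ref{receq}) expresses $\widetilde A_{\hat0}(u)$ as a sum over chains. Substituting (\ref{primdec}) at the top element of each chain, we obtain
$$\widetilde A_{\hat0}(u)=\sum_{j=0}^nu^j\sum_{T\subseteq[n-j]}\alpha(B^j,T)\,w_{n-j,T}(t).$$
By Propositions~\ref{rankprop} and~\ref{primprop}, this equals
$$\sum_{j=0}^nu^j\sum_{S\subseteq[n-j]}\beta(B^j,S)\sum_{S\subseteq T\subseteq[n-j]}w_{n-j,T}(t).$$
It remains to apply the identity
\begin{equation}\label{wordeq}
\sum_{S\subseteq T\subseteq[m]}w_{m,T}(t)=
\begin{cases}t^{|S|}(1+t)^{m-2|S|}&\text{if }S\in\cS_m,\\0&\text{otherwise.}\end{cases}
\end{equation}
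This identity is in \cite[Section 3]{Lia}, and similar ones are in \cite{At3}. Here is a short proof.

Give a word $a_1\cdots a_m$ in $0$ and $1$ the weight $t^{a_1+\dots+a_m}$, and say that $s$ is a {\em drop} of the word if $a_{s-1}a_s=10$. A word has drop set $T$ if and only if it has a $0$ in each position $s_i$, the segment strictly between positions $s_{i-1}$ and $s_i$ is nonempty, weakly increasing and ends in $1$, and the segment after position $s_p$ is weakly increasing. These words have total weight $w_{m,T}(t)$. So the left side of (\ref{wordeq}) is the weight of the words whose drop set contains $S$. There are no such words unless $S\in\cS_m$. In that case $|S|$ disjoint pairs of positions are filled with $10$ and the other positions are free.
\end{proof}

\section{Equivariant $\gamma$-positivity of barycentric subdivisions}\label{barysec}

Let $\Sigma$ be a projective simplicial fan in a $d$-dimensional space $V$, preserved by $G$, and let $\ell$ be an invariant strictly convex function. Take $Q$ to be the poset of all cones of $\Sigma$, with $\rho(\sigma)=|\sigma|$. Its intervals are Boolean. The rings $R_\sigma:=\R[\st\sigma]$ form a $G$-system in each degree under restriction. Let $A^{2i}_\sigma$ be the part of degree $i$ of $R_\sigma/(V^*)\cong A(\Sigma/\sigma)$, let $A^j=0$ for odd $j$, and let $L$ be multiplication by $\ell$.

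\begin{prop}\label{toricprop}
These data form a Lefschetz system of dimension $d$.
\end{prop}

\begin{proof}
Condition (L1) is Theorem~\ref{HL} for the fans $\Sigma/\sigma$. For (L2) we use the standard computation with the partition complex; see \cite{AY}.

Fix $\sigma$ and put $e=d-|\sigma|$. The complex $C(\sigma;R)$ lies in degrees $0,\dots,e$, and it has one summand for each monomial in $R_\sigma$. Consider a monomial with support $\tau$. It survives in $R_{\sigma'}$ exactly when $\sigma'\cup\tau\in\Sigma$. Its summand is thus the augmented cochain complex, shifted up by one, of the barycentric subdivision of the closed star of $\tau\setminus\sigma$ in $\lk\sigma$. If $\tau\not\subseteq\sigma$, this star is a cone and the summand is exact. If $\tau\subseteq\sigma$, it is the $(e-1)$-sphere $\lk\sigma$.

It follows that $C(\sigma;R)$ has cohomology only in its top degree $e$. That cohomology is the polynomial ring in the variables of $\sigma$, which is $\Sym V_\sigma^*$. So $C(\sigma;R)$ is a free resolution of $\Sym V^*_\sigma$ over $\Sym V^*$. Reducing modulo $V^*$ gives
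$$\bigoplus_iH^p(\sigma;A^{2i})\cong\Tor_{e-p}^{\Sym V^*}(\Sym V_\sigma^*,\R)\cong\textstyle\bigwedge^{e-p}V_\sigma^\perp ,$$
and by the Koszul resolution the right side lies in degree $i=e-p$. Hence $A^{2i}$ has depth at least $d-i\ge d-2i$.
\end{proof}

Next we check that (\ref{receq}) computes the barycentric subdivision. We use characters, so that no rationality assumption is needed.

\begin{prop}\label{sdprop}
For every $\sigma\in\Sigma$, we have $\widetilde A_\sigma(u)=h(\sd(\Sigma/\sigma),t)$.
\end{prop}

\begin{proof}
We show that the polynomials on the right satisfy (\ref{receq}). On replacing $\Sigma$ by $\Sigma/\sigma$ and $G$ by the stabilizer of $\sigma$, it is enough to do this at the zero cone. Fix $g\in G$. All sums below run over cones that are mapped to themselves by $g$.

Let $\lambda_\tau=\det(1-tg\,|\,V/V_\tau)$. Suppose that $g$ permutes the generators of $\tau$ in cycles of lengths $a_1,a_2,\dots$. The monomials with support $\tau$ then contribute
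$$\prod_i\frac{t^{a_i}}{1-t^{a_i}}=\frac{t^{|\tau|}}{\det(1-tg\,|\,V_\tau)}$$
to the graded trace of $g$ on $\R[\Sigma]$. By (\ref{chareq}),
\begin{equation}\label{eq1}
h(\Sigma,t)(g)=\sum_\tau t^{|\tau|}\lambda_\tau .
\end{equation}
The $g$-stable faces of a $g$-stable cone $\sigma$ are the unions of cycles of $g$ on $\sigma$. If these cycles have lengths $b_1,b_2,\dots$, then
\begin{equation}\label{eq2}
\sum_{\tau\le\sigma}t^{|\tau|}\lambda_\tau=\lambda_\sigma\prod_i\big(t^{b_i}+(1-t^{b_i})\big)=\lambda_\sigma .
\end{equation}

Let $r_\tau$ be the graded trace of $g$ on the face ring of $\sd(\Sigma/\tau)$, so that $h(\sd(\Sigma/\tau),t)(g)=\lambda_\tau r_\tau$. A monomial of this ring is fixed by $g$ exactly when each cone in its supporting chain is $g$-stable. Grouping chains by their smallest element gives $r_\tau=1+\frac t{1-t}\sum_{\sigma>\tau}r_\sigma$, or equivalently
$$1-t=r_\tau-t\sum_{\sigma\ge\tau}r_\sigma .$$
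Multiply by $t^{|\tau|}\lambda_\tau$ and sum over $\tau$. By (\ref{eq1}) and (\ref{eq2}),
$$(1-t)\,h(\Sigma,t)(g)=\sum_\sigma(t^{|\sigma|}-t)\,\lambda_\sigma r_\sigma .$$
Separating the zero cone and dividing by $1-t$ yields
$$h(\sd\Sigma,t)(g)=h(\Sigma,t)(g)+\sum_{\sigma>\hat0}t\,[|\sigma|-1]_t\,h(\sd(\Sigma/\sigma),t)(g),$$
which is the trace of $g$ on (\ref{receq}).
\end{proof}

Theorem~\ref{mainth} and the last two propositions give (\ref{introformula}).

\begin{thm}\label{baryth}
Let $\Sigma$ be a projective simplicial fan of dimension $d$, preserved by $G$, and let
$$\gamma_k:=\bigoplus_{i=0}^k\ \bigoplus_{\substack{S\in\cS_{d-2i}\\|S|=k-i}}\beta(B^{2i},S).$$
Then
$$h(\sd\Sigma,t)=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_k\,t^k(1+t)^{d-2k}.$$
Consequently $(\sd\Sigma,G)$ exhibits the equivariant Gal phenomenon.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{introA}]
For simplicial $P$, apply Theorem~\ref{baryth} to the face fan. If $P$ is simple, then its polar is simplicial. The barycentric subdivisions of the two face fans have the same underlying $G$-complex, and $V\cong V^*$ as $G$-modules. By (\ref{chareq}) they have the same polynomial $h$. For arbitrary $P$, apply Theorem~\ref{baryth} to the barycentric subdivision of the face fan.
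\end{proof}

\begin{example}
The four-dimensional cross-polytope has $24$ edges, $32$ triangles and $16$ facets, and $g_1=3$, $g_2=2$. Each edge link is a square, with $g_1=1$. For $i=0$ and $S=\{2\},\{3\},\{4\},\{2,4\}$, the modules $\beta(B^0,S)$ have dimensions $23,31,15,57$. For $i=1$ and $S=\emptyset,\{2\}$ the dimensions are $3$ and $24-3$, and for $i=2$ the dimension is $2$. So
$$\dim\gamma_1=23+31+15+3=72,\qquad\dim\gamma_2=57+21+2=80 .$$
This agrees with the type $B$ Eulerian polynomial $1+76t+230t^2+76t^3+t^4$. The cross-polytopes in all dimensions recover the type $B$ positivity result of \cite{At3}.
\end{example}

Below the barycentric subdivision, the group creates no further obstruction. For a simplicial fan $\Delta$ that refines $\sd\Sigma$ and a cone $C$ of $\sd\Sigma$, let $\ell_C(t)$ be the ordinary local $h$-polynomial \cite{St3} of the triangulation that $\Delta$ induces on $C$. It is palindromic with center $|C|/2$.

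\begin{cor}\label{refcor}
Let $\Sigma$ be as in Theorem~\ref{baryth}, and let $\Delta$ be a $G$-invariant simplicial fan refining $\sd\Sigma$. If every $\ell_C(t)$ is $\gamma$-positive, then $h(\Delta,t)$ is $G$-$\gamma$-positive.
\end{cor}

\begin{proof}
Put $\Sigma'=\sd\Sigma$ and let $g\in G$. A $g$-stable cone of $\Sigma'$ is fixed pointwise, and hence so is a $g$-stable cone of $\Delta$. These cones form complete fans $\Sigma'^g$ and $\Delta^g$ in $V^g$, whose face rings have Hilbert series equal to the graded traces of $g$ on $\R[\Sigma']$ and $\R[\Delta]$. Stanley's formula \cite[Theorem 3.2]{St3} for ordinary $h$-polynomials says that
$$h_{\Delta^g}(t)=\sum_{C\in\Sigma'^g}\ell_C(t)\,h_{\Sigma'^g/C}(t).$$
Multiplying by $\det(1-tg\,|\,V/V^g)$ and using (\ref{chareq}), we get
$$h(\Delta,t)=\sum_{C}\ell_C(t)\,\Ind_{G_C}^G h(\Sigma'/C,t),$$
where $C$ runs over orbit representatives and $G_C$ is the stabilizer of $C$.

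Let $C$ be the chain $\sigma_1<\dots<\sigma_k$, let $\sigma_0$ be the zero cone, and let $b_i$ be the sum of the generators of $\sigma_i$. The images of the generators in $\sigma_i\setminus\sigma_{i-1}$ determine the fan $\Sigma_i$ of a simplex in $V_{\sigma_i}/(V_{\sigma_{i-1}}+\R b_i)$. The $G_C$-module $V/V_C$ is the direct sum of these spaces and $V/V_{\sigma_k}$. The link of $C$ is the join of the $\sd\Sigma_i$ and $\sd(\Sigma/\sigma_k)$. By (\ref{chareq}),
$$h(\Sigma'/C,t)=h(\sd(\Sigma/\sigma_k),t)\prod_{i=1}^kh(\sd\Sigma_i,t).$$
By Theorem~\ref{baryth} this is $G_C$-$\gamma$-positive with center $(d-k)/2$, and the result follows.
\end{proof}

The hypothesis of Corollary~\ref{refcor} does not involve $G$. Athanasiadis \cite{At1} proved it for triangulations obtained by successive edge subdivisions and conjectured it for all flag triangulations.

\section{Geometric generalization: wonderful compactifications}\label{geomsec}

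Let $X$ be a smooth irreducible complex projective variety of dimension $n$. An {\em arrangement} in $X$ is a finite collection $\{Z_x:x\in Q\}$ of distinct smooth irreducible closed subvarieties, including $Z_{\hat0}=X$, such that the scheme-theoretic intersection of any two members is a disjoint union of members. Order $Q$ by reverse inclusion and let $\rho(x)$ be the codimension of $Z_x$. The {\em open strata}
$$U_x:=Z_x\setminus\bigcup_{y>x}Z_y$$
partition $X$. We assume that they are all affine and that $G$ acts on $X$, permuting the $Z_x$.

The variety $\widetilde X$ is obtained by blowing up the members of dimension $0$, then the proper transforms of those of dimension $1$, and so on. It is the maximal wonderful compactification of $U_{\hat0}$ \cite{Hu,Li}. At each step the centers are smooth and disjoint, and the center that corresponds to $y$ is the variety $\widetilde Z_y$ built in the same way from the members contained in $Z_y$.

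\begin{lem}
The poset $Q$ is ranked by $\rho$, and its closed intervals are Cohen--Macaulay.
\end{lem}

\begin{proof}
The complement of the affine open set $U_x$ in $Z_x$ has pure codimension one. Its components are the $Z_y$ for which $y$ covers $x$, so $\rho$ is a rank function. Two elements $x,x'$ of $[\hat0,z]$ have a join in that interval, namely the component of $Z_x\cap Z_{x'}$ that contains $Z_z$. If $x\neq x'$ both cover $w$, then this component has codimension two in the smooth variety $Z_w$, so the join covers $x$ and $x'$. Thus $[\hat0,z]$ is an upper semimodular lattice, as are its intervals.
\end{proof}

Let $A^j_x=H^j(Z_x)$, with the restriction maps. Let $L$ be cup product with a $G$-invariant ample class on $X$.

\begin{prop}\label{geomprop}
These data form a Lefschetz system of dimension $n$.
\end{prop}

\begin{proof}
Condition (L1) is the hard Lefschetz theorem for the $Z_x$. For (L2), fix $x$ and consider the complex of sheaves on $Z_x$
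\begin{equation}\label{sheafres}
\R_{Z_x}\to\bigoplus_{x<x_1}\R_{Z_{x_1}}\to\bigoplus_{x<x_1<x_2}\R_{Z_{x_2}}\to\cdots .
\end{equation}
At a point of $U_y$ with $y>x$, its stalk is the augmented cochain complex of $(x,y]$, which is exact. So (\ref{sheafres}) resolves the extension by zero of $\R_{U_x}$, and it yields a spectral sequence
$$E_1^{p,j}=C^p(x;A^j)\ \Longrightarrow\ H_c^{p+j}(U_x).$$
This is a spectral sequence of mixed Hodge structures \cite{De}. The row $E_1^{\bullet,j}$ is pure of weight $j$, so all differentials after the first vanish. Hence $H^p(x;A^j)$ is a subquotient of $H_c^{p+j}(U_x)$. Since $U_x$ is smooth and affine of dimension $n-\rho(x)$, the latter group vanishes for $p+j<n-\rho(x)$. This is (L2).
\end{proof}

The following is a more precise form of Theorem~\ref{introB}.

\begin{thm}\label{geomth}
Let
$$\Gamma_k:=\bigoplus_{j=0}^k\ \bigoplus_{\substack{S\in\cS_{n-j}\\ j+2|S|=k}}\beta(B^j,S),$$
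where $B^j_x=H^j(Z_x)/LH^{j-2}(Z_x)$. Then
$$\sum_jH^j(\widetilde X)\,u^j=\sum_{k=0}^n\Gamma_k\,u^k(1+u^2)^{n-k}.$$
\end{thm}

\begin{proof}
Blowing up a smooth center $Z$ of codimension $c$ adds to the cohomology a copy of $H^*(Z)$ shifted by $2i$, for each $i\in[c-1]$. This decomposition is natural, being given by pullback, powers of the exceptional class and the Gysin map. Applying it at each step in the construction of $\widetilde Z_x$ shows that the polynomials $\sum_jH^j(\widetilde Z_x)u^j$ satisfy (\ref{receq}) equivariantly. Now apply Proposition~\ref{geomprop} and Theorem~\ref{mainth}.
\end{proof}

\begin{example}
If every $Z_x$ is a projective space, then $B^0$ is constant and $B^j=0$ for $j>0$. For the coordinate subspaces of $\PP^{n-1}$, the variety $\widetilde X$ is the permutohedral variety. For the hyperplane at infinity in $\PP^n$ and its coordinate subspaces, $\widetilde X$ is the stellohedral variety. In both cases $\beta(B^0,S)$ is a rank-selected cohomology module of the Boolean lattice, and its Frobenius characteristic is a skew hook Schur function \cite{St2}. Theorem~\ref{geomth} then becomes Corollary~3.2 and Theorem~3.4 of \cite{SW}. Essential hyperplane arrangements give the realizable case of the formula of Liao \cite{Lia}, for groups acting linearly.
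\end{example}

\begin{example}
The closed boundary strata of the moduli space $\overline M_{0,n}$ form an $\sg_n$-invariant arrangement. Its open strata are products of spaces $M_{0,k}$, which are affine. The cohomology of $\overline M_{0,5}$ is not $\sg_5$-$\gamma$-positive, because the invariants in $H^2$ are one-dimensional. By Theorem~\ref{geomth}, the cohomology of the blowup of $\overline M_{0,n}$ along all boundary strata, a variety studied by Callegaro and Gaiffi \cite{CG}, is Schur-$\gamma$-positive for every $n$.
\end{example}

\section{Remarks on local $h$-polynomials}\label{localsec}

Let $\Gamma$ be a triangulation of the simplex with vertices $e_1,\dots,e_n\in\R^n$, invariant under a subgroup $G$ of $\sg_n$. Stanley's {\em local face module} \cite{St3} is the image of the ideal of interior faces in the quotient of $\R[\Gamma]$ by the linear functions on $\R^n$. Let $\ell(\Gamma,t)$ be its equivariant Hilbert series. The {\em local equivariant Gal phenomenon}, suggested in \cite[Section 6]{SW} and formulated by Athanasiadis \cite{At3}, is $G$-$\gamma$-positivity of $\ell(\Gamma,t)$ with center $n/2$. For the trivial group, the next result is due to Juhnke-Kubitzke, Murai and Sieg \cite{JMS}.

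\begin{thm}\label{localth}
Let $\Gamma$ be a $G$-invariant regular triangulation with rational vertices. Then $\ell(\sd\Gamma,t)$ is $G$-$\gamma$-positive with center $n/2$.
\end{thm}

\begin{proof}
The fan over $\Gamma$ defines a simplicial toric variety $X$ with a projective birational map $f:X\to\C^n$. Let $Q$ be its poset of cones and let $Z_\sigma$, of dimension $n-|\sigma|$, be the closure of the orbit $U_\sigma$. All of these varieties are rationally smooth.

We use the following results of \cite{BBD}. If $Z$ is rationally smooth and $f:Z\to\C^n$ is projective, then $Rf_*\R_Z$ is the direct sum of its shifted perverse cohomology sheaves $\pH^j(Rf_*\R_Z)$. These sheaves are semisimple and pure of weight $j$. A relatively ample class $L$ gives isomorphisms $L^k:\pH^{\dim Z-k}\to\pH^{\dim Z+k}$. Finally, if $U$ is smooth and affine, then $\pH^j(Rf_!\R_U)=0$ for $j<\dim U$.

Let $\R_0$ be the skyscraper sheaf at the origin, and set
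$$H^j_0(Z):=\Hom\big(\R_0,\pH^j(Rf_*\R_Z)\big).$$
For $Z=X$, all summands of $Rf_*\R_X$ are shifted constant sheaves on coordinate subspaces \cite{dCMM}. Those not supported at the origin contribute nothing to the map $H^*_c(X)\to H^*(X)$, so $H_0^*(X)$ is isomorphic, as a $G$-module, to the image of this map. The two groups are the reductions, modulo linear functions, of the interior ideal and of $\R[\Gamma]$ \cite{BBFK}. Hence $H^*_0(X)$ is the local face module, with degrees doubled; compare \cite[Section 5]{St3}. The same holds for the toric variety $\widetilde X$ of $\sd\Gamma$.

Put $A^j_\sigma=H^j_0(Z_\sigma)$ and choose $L$ to be $G$-invariant. Then (L1) holds. Pushing forward the resolution (\ref{sheafres}) gives a spectral sequence of perverse sheaves converging to $\pH^{p+j}(Rf_!\R_{U_\sigma})$, whose row $E_1^{\bullet,j}$ is pure of weight $j$. As in Proposition~\ref{geomprop}, this row is exact in degrees $p<n-|\sigma|-j$. Its terms are semisimple, so it remains exact there after applying $\Hom(\R_0,-)$. This proves (L2).

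The variety $\widetilde X$ is obtained from $X$ by stellar subdivisions of the cones in order of decreasing dimension. The step $\pi$ that corresponds to $\sigma$ is an isomorphism away from the variety $\widetilde Z_\sigma$ of the subdivided link. Over $\widetilde Z_\sigma$, its fibers have the cohomology of $\PP^{|\sigma|-1}$, generated by the exceptional class. The decomposition theorem therefore gives
$$R\pi_*\R\cong\R\oplus\bigoplus_{i=1}^{|\sigma|-1}\R_{\widetilde Z_\sigma}[-2i].$$
Cones of equal dimension are subdivided simultaneously and the exceptional class is invariant, so this is compatible with $G$. The same applies within each $Z_\tau$. Thus the polynomials $\sum_jH^j_0(\widetilde Z_\tau)u^j$ satisfy (\ref{receq}), and Theorem~\ref{mainth} completes the proof.
\end{proof}

When $\Gamma$ is the trivial triangulation, $A_\sigma$ is nonzero only for the maximal cone. In that case (\ref{maineq}) reduces to Gessel's Schur-$\gamma$-expansion of the symmetric function analog of the derangement polynomial, discussed in \cite[Section 6]{SW}.

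\end{document}
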